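\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[letterpaper, left=2.5cm, right=2.5cm, top=2.5cm, bottom=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title[Doubly Extremal Square-free Words]{Doubly Extremal Square-free Words\\ with Prescribed Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A square-free word is \emph{extremal} if every insertion of one letter creates a square. Grytczuk, Kordulewski, and Niewiadomski found infinitely many extremal ternary words, and Mol and Rampersad determined their lengths. We call a square-free word \emph{doubly extremal} if every insertion of one or two letters, at any positions, creates a square. We prove that every finite factor of a bi-infinite ternary square-free word occurs in doubly extremal words of all sufficiently large lengths. The proof needs no computer. It also shows that ternary square-free words have the Restivo--Salemi property.
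\end{abstract}

\maketitle

\section{Introduction}

A \emph{square} consists of two adjacent copies of a non-empty word, and a word with no square among its factors is \emph{square-free}. Thue \cite{Thue} showed that three letters suffice to write an infinite square-free word.

Grytczuk, Kordulewski, and Niewiadomski \cite{GKN} called a square-free word \emph{extremal} if inserting any letter of the alphabet at any position, the two ends included, produces a square. They proved that there are infinitely many extremal ternary words. Mol and Rampersad \cite{MR} then found all possible lengths of such words; these include every integer $n\geq 87$. Both constructions concatenate blocks from a fixed finite list, and both are verified by computer. Over large alphabets there are no extremal words. This was proved by Hong and Zhang \cite{HZ} for at least $17$ letters, and by Hng and Rathke \cite{HR} for at least $5$ letters.

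We strengthen the theorem of \cite{GKN} in two ways: we allow two insertions, and we prescribe a factor. A square-free word is \emph{doubly extremal} if every word obtained from it by inserting one or two letters contains a square. The two letters may be adjacent or far apart, so the second one may be used to break the squares created by the first. A finite ternary word is \emph{extendable} if it is a factor of a bi-infinite ternary square-free word.

\begin{theorem}\label{Theorem Main}
Let $U$ be an extendable word. For every sufficiently large $n$ there is a doubly extremal ternary word of length $n$ containing $U$ as a factor.
\end{theorem}

Thus extremality puts no local restriction on a square-free word away from its ends. The hypothesis on $U$ is the weakest possible for such a statement, since by compactness a word that occurs arbitrarily far from both ends of square-free words is extendable. It cannot simply be dropped: the square-free word $\mathtt{abacaba}$ is a factor of no extremal ternary word.

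Any finite number of extendable factors can be prescribed at once, by our second result.

\begin{theorem}\label{Theorem Transition}
For any extendable words $U$ and $V$ there is a word $Y$ such that $UYV$ is extendable.
\end{theorem}

This is the \emph{Restivo--Salemi property}, which is conjectured for all power-free languages (see \cite{ShallitShur}). Petrova and Shur \cite{PetrovaShur} constructed transitions between cube-free words. Rukavicka \cite{Rukavicka1,Rukavicka2} obtained results of this kind for many other exponents and alphabets, but they do not cover ternary square-free words, and we have not found that case in the literature.

Several ideas in the proof come from earlier work. Our encoding of ternary words is, up to notation, that of Shur \cite{Shur} (see also \cite{CurrieJohnson}). We use square-free words avoiding the letter pattern $xyxzx$, whose existence was shown by Petrova \cite{Petrova}. Steering a word into a tail that avoids a fixed marker is the strategy of \cite{PetrovaShur}. Finally, we block finitely many insertions by arranging their outcomes along a Zimin word. This device was used by Grytczuk, Kordulewski, and Pawlik \cite{GKP}, and it is akin to the construction of maximal words in \cite{BEM}.

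Both theorems are proved in Section 2. Section 3 describes what remains open.

\section{Proof of the main result}

We take $\mathbb Z_3$ as the alphabet. Let $W$ be a word in which adjacent letters are distinct. The differences of consecutive letters are $\pm1$, and we call them the \emph{signs} of $W$. The following fact is immediate.
\begin{itemize}
\item[(S)] $W$ contains a square of length $2\ell$ if and only if its sign sequence has a factor of length $2\ell-1$ with period $\ell$ whose first $\ell$ signs sum to $0$ modulo $3$.
\end{itemize}

The \emph{code} of $W$ is the sequence of lengths of the maximal runs of equal signs. Its terms are called \emph{digits}, and all digits but the first and the last are \emph{inner}. A code determines its word up to a permutation of the alphabet. A code is \emph{good} if its word is square-free, and \emph{bad} otherwise. Factors and reversals of good codes are good. By (S), a good code is \emph{regular}, meaning that all its digits are at most $4$ and all inner digits are at least $2$.

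For a code $X=x_1\dots x_k$ we write $\tilde X$ for its reversal, and we put
$$|X|=k,\qquad \|X\|=x_1+\dots+x_k,\qquad \wt(X)=x_1-x_2+x_3-\cdots.$$
The corresponding word has length $\|X\|+1$. A non-empty code is \emph{closed} if its length is even and its \emph{weight} $\wt(X)$ is divisible by $3$. Cyclic shifts of closed codes are closed.

Let $Y$ be closed, with $|Y|=p$. Let $M$ be a factor of $\cdots YYY\cdots$ of length $2p-2$ or $2p-1$, preceded there by the digit $a^*$ and followed by $b^*$. For digits $a,b$, we call $aMb$ a \emph{witness} of period $p$ if
\begin{equation}\label{Eq Witness}
\min(a,a^*)+\|M\|+\min(b,b^*)\geq 2\|Y\|-1.
\end{equation}
Note that $M$ begins with $XstX$, where $s,t$ are digits, $|X|=p-2$, and $Xst$ is closed. If $M=XstX$, then \eqref{Eq Witness} reads
\begin{equation}\label{Eq Short Witness}
\min(a,t)+\min(b,s)\geq s+t-1.
\end{equation}

\begin{lemma}\label{Lemma Witness}
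A regular code is bad if and only if it contains a witness.
\end{lemma}
\begin{proof}
A witness gives a factor as in (S) with $\ell=\|Y\|$. Conversely, let $\Phi$ be a factor as in (S). By regularity, $\Phi$ is not constant and $\ell\geq3$. Extend $\Phi$ in both directions with period $\ell$. The extension has code $\cdots YYY\cdots$, where $Y$ is closed and $\|Y\|=\ell$. It has no run of length one, because any three of its consecutive signs occur in $\Phi$.

Put $p=|Y|$. Any $2\ell$ consecutive gaps between signs of the extension contain $2p$ sign changes, and $\Phi$ covers all but two adjacent ones of these gaps. So $\Phi$ has $2p-1$ or $2p$ sign changes. The runs between the first and the last change form $M$, and \eqref{Eq Witness} holds because $\Phi$ has length $2\ell-1$.
\end{proof}

In a witness of period $2$ the two digits of $Y$ are equal. Hence it contains one of the \emph{short factors}
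$$22,\quad 333,\quad 334,\quad 433,\quad 444.$$

\begin{lemma}\label{Lemma Forbidden}
A good code with more than four digits has no factor $22$ made of inner digits. Outside its first two and last two digits, it contains no short factor and none of
$$232423,\qquad 4342434,\qquad 432423424324233.$$
\end{lemma}
\begin{proof}
The code $a22b$ is a witness unless $a=b=1$. Each short factor, together with two neighbors that are at least $2$, contains a witness of period $2$. For the three remaining codes apply \eqref{Eq Short Witness} with $(X,s,t)$ equal to $(23,2,4)$, $(43,4,2)$, and $(432423,4,2)$. In the first case $a\geq3$, since $22$ is excluded. In the second case $b=4$, and in the third $a\geq2$ and $b=3$.
\end{proof}

We next need a supply of good codes without the digit $2$. Consider two \emph{blocks}
$$E_1=4434344,\qquad E_2=443434344.$$
Both are palindromes, and neither is a prefix of the other. The code $3E_y$ has even length and weight $y$, while $E_y3$ has weight $-y$. Let $y_1,\dots,y_k\in\{1,2\}$ be the signs of a square-free word, read modulo $3$. Any factor of a code of the form
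\begin{equation}\label{Eq Padding}
E_{y_1}3E_{y_2}3\cdots 3E_{y_k}
\end{equation}
is called a \emph{padding}. The reversal of a padding is a padding.

\begin{lemma}\label{Lemma Padding}
No padding has the form $XstX$ with $X$ non-empty and $Xst$ closed.
\end{lemma}
\begin{proof}
Suppose that $XstX$ is a factor of \eqref{Eq Padding}. Let $p=|Xst|\geq4$, and let $\Pi$ be the bi-infinite repetition of $Xst$. Every factor of $\Pi$ of length less than $p$ occurs in $XstX$. In particular, $\Pi$ avoids $33$ and $444$, so it is a concatenation of copies of $34$ and $344$. Observe that paddings avoid
\begin{equation}\label{Eq Rules}
34343434,\qquad 43434343,\qquad 44344344,\qquad 34344343.
\end{equation}
If $p\leq8$, then closedness forces $Xst$ to be a cyclic shift of $343434$ or $344344$. Then $XstX$ contains one of the codes \eqref{Eq Rules}. So $p\geq10$, and $\Pi$ avoids these codes as well.

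It follows that $\Pi$ contains $44$, and that consecutive occurrences of $44$ are separated alternately by $3$ and by one of $343$, $34343$. Thus $\Pi$ consists of blocks separated by single $3$'s, say with $m$ blocks per period. Both in $\Pi$ and in \eqref{Eq Padding}, the separators are exactly the centers of the factors $44344$. Since $2p-2\geq p+4$, such a factor occurs in $XstX$. As neither block is a prefix or a suffix of the other, every block of $\Pi$ lying within $XstX$ is also a block of \eqref{Eq Padding}.

Read cyclically, $XstXst$ has $2m$ blocks, and its last two digits meet at most one of them. So $XstX$ contains at least $2m-1$ consecutive blocks. Their indices have period $m$, and $m$ consecutive indices sum to $0$ modulo $3$ because $Xst$ is closed. By (S), this contradicts the choice of $y_1,\dots,y_k$.
\end{proof}

Fix an infinite square-free word with signs $y_0,y_1,y_2,\dots$, and put
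$$P=E_{y_1}3E_{y_2}3E_{y_3}3\cdots.$$
All finite factors of $43P$ are paddings. The prefixes $E_{y_1}3\cdots3E_{y_k}$ and $E_{y_1}3\cdots3E_{y_k}344$ of $P$ have lengths of opposite parity, and both have weight $-(y_1+\dots+y_k)$ modulo $3$. An infinite square-free word contains each of the three letters infinitely often, so we get the following.
\begin{itemize}
\item[(P)] There are arbitrarily long prefixes of $P$ that end with $344$ and have any prescribed parity of length and any prescribed weight modulo $3$.
\end{itemize}

Besides paddings, the construction uses the code $2442$ and the two codes
\begin{align*}
T=T_1T_2\cdots&=23324234243242332\;4434\;232\;43P,\\
Q=q_1\cdots q_{43}&=232\;43\,E_2\,2\,E_2\,3\,E_2\,2\,E_1\,1.
\end{align*}
The codes claimed to be good in the next two lemmas are regular and have no short factors. So a witness in one of them has period $p\geq4$, and by Lemma \ref{Lemma Padding} its part $XstX$ contains a $2$. There are two cases to exclude:
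\begin{itemize}
\item[(A)] $X$ contains a $2$. Then two digits $2$ lie at the even distance $p$.
\item[(B)] $X$ contains no $2$, and one of $s,t$ is $2$. This $2$ has at least two consecutive digits other than $2$ on each side, and at least three on one side.
\end{itemize}

\begin{lemma}\label{Lemma T}
The code $T$ is good. So is $A\,2442\,B$, for all paddings $A$ ending with $344$ and $B$ beginning with $443$.
\end{lemma}
\begin{proof}
In $T$ the digit $2$ occupies positions $1,4,6,9,12,14,17,22,24$. No two of them differ by $4$, so in case (A) we have $|X|\geq4$. The factors of $T$ of length four that contain a $2$ are, in order,
\begin{gather*}
2332,\ 3324,\ 3242,\ 2423,\ 4234,\ 2342,\ 3424,\ 4243,\ 2432,\ 4324,\ 3242,\ 2423,\\
4233,\ 2332,\ 3324,\ 3244,\ 2443,\ 4342,\ 3423,\ 4232,\ 2324,\ 3243,\ 2434.
\end{gather*}
So $X$ lies either in $23324$, which is repeated at the odd distance $13$, or in $32423$, which is repeated at distance $8$. But $p=8$ requires $|X|=6$. Case (B) can occur only at position $17$, with $X=33$, and $33$ does not occur after that position.

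In $A\,2442\,B$ case (A) is impossible. In case (B) we must have $X=44$, and then $XstX$ is $444244$ or $442444$. Neither occurs.
\end{proof}

\begin{lemma}\label{Lemma Q}
The code $AQ$ is good for every padding $A$ ending with $434$. If the last two digits $41$ of $Q$ are replaced by $42$, $32$, or $33$, the resulting code is bad.
\end{lemma}
\begin{proof}
The digits $2$ of $AQ$ are $q_1,q_3,q_{15},q_{35}$. Consider case (A). Each of $q_1,q_3$ has a $3$ within distance two on both sides, while $q_{15}$ and $q_{35}$ have $44$ on both sides. Matching one of the former with one of the latter would thus give $|X|\leq2$ and $p\geq12$, which is absurd. So $q_{15}$ is matched with $q_{35}$, and $p=20$. The equality $q_k=q_{k+20}$ holds for $4\leq k\leq21$ and fails for $k=3$ and $k=22$. Hence $M=q_4\cdots q_{41}$, $a=2$, and $t=4$, so \eqref{Eq Short Witness} fails.

In case (B) the central $2$ is $q_{15}$ or $q_{35}$, and $|X|\leq10$. Put $V=tX$ if $s=2$, and $V=Xs$ if $t=2$. Then $V$ is adjacent to this $2$, begins and ends with $44$, and has odd length at most $11$. So $V$ is a block. The code $2V$ is closed, and $\wt(2E_y)=y-1$. Hence $V=E_1$ and
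$$aMb=3\;434344\;2\,4\;434344\;1.$$
Again \eqref{Eq Short Witness} fails, so $AQ$ is good.

If the final $1$ is replaced by $2$, the displayed code becomes a witness. If $q_{42}$ is replaced by $3$, then $M=q_4\cdots q_{41}3$ has length $39$ and is a factor of the repetition of the closed code $Y=3E_22E_2$. Here $a=2$, $a^*=b^*=4$, and $\|M\|=2\|Y\|-4$. So \eqref{Eq Witness} holds for every $b\geq1$.
\end{proof}

Our next aim is to cut an arbitrary good code and continue it by $T$. We use the following properties of $T$.
\begin{itemize}
\item[(T1)] Every closed prefix of $T$ of length at most $16$ ends with $2$.
\item[(T2)] No closed prefix of $T$ is followed by $2$.
\item[(T3)] In a good bi-infinite code, $T_2T_3$ is always preceded by $T_1$, and $T_3\cdots T_{16}$ is always preceded by $T_1T_2$.
\item[(T4)] The prefix $233242$ occurs in $T$ only once.
\end{itemize}
Indeed, the prefixes of lengths $2,4,\dots,16$ have weights $-1,0,2,1,-1,0,2,2$. This gives (T1). It also gives (T2), since the only odd positions of $2$ are $1,9,17$. By Lemma \ref{Lemma Forbidden}, the factor $33$ can be preceded only by $2$, and $T_3\cdots T_{16}=32423424324233$ only by $3$. This gives (T3), and (T4) is seen directly.

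Let $c=(c_j)_{j\in\mathbb Z}$ be a good code that does not end with $T$. Let $\lambda(j)$ be the length of the longest common prefix of $c_jc_{j+1}\cdots$ and $T$, and define the \emph{score}
$$\rho(j)=T_1+\dots+T_{\lambda(j)}+\min\bigl(c_{j+\lambda(j)},T_{\lambda(j)+1}\bigr).$$
It measures the agreement with $T$ in signs rather than in digits. Clearly $\lambda(j)>\lambda(i)$ implies $\rho(j)>\rho(i)$. Also, $\rho(j)>2$ if and only if $c_j=2$. We say that $j$ \emph{obstructs} $i$ if $j<i$, $\rho(j)>\rho(i)$, and
\begin{equation}\label{Eq Obstruct}
c_k=c_{k-(i-j)}\qquad\text{whenever } j+\lambda(j)+2\leq k<i.
\end{equation}

\begin{lemma}\label{Lemma Obstruct}
If $\rho(i)\geq\rho(i-1)$ and the code $c'=\cdots c_{i-2}c_{i-1}T$ is bad, then some $j$ obstructs $i$.
\end{lemma}
\begin{proof}
Since $c$ avoids $22$, the first assumption gives $c_{i-1}\neq2$. Take a witness $aMb$ of period $p$ in $c'$, with $M=c'_f\cdots c'_e$, and put $j=i-p$. As $T$ and $c$ are good, we have $f\leq i$ and $e+1\geq i+\lambda(i)$. Moreover $e<i+p$, for otherwise $T_1\cdots T_p$ would be closed and followed by $2$, contrary to (T2). We claim that
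\begin{equation}\label{Eq Copy}
c_j\cdots c_{e-p}=T_1\cdots T_{e-i+1}.
\end{equation}
If $j\geq f$, this follows from the periodicity of $M$. Otherwise $j$ equals $f-1$ or $f-2$, because $f+2p-3\leq e<i+p$. In that case $p\geq4$, since for $p=2$ the code $M$ would be constant and contain position $i$, giving $22$ in $c'$.

If $j=f-1$, then $c_fc_{f+1}=T_2T_3$, so $c_j=T_1$ by (T3). If $j=f-2$, then $T_1\cdots T_p$ lies in $M$ and is therefore closed, and $c_f\cdots c_{i-1}=T_3\cdots T_p$. Since $T_p=c_{i-1}\neq2$, property (T1) gives $p>16$, and (T3) gives $c_jc_{j+1}=T_1T_2$. The rest of \eqref{Eq Copy} follows from periodicity.

Thus $\lambda(j)\geq e-i+1\geq\lambda(i)$. In particular $f+p\leq e-p+3\leq j+\lambda(j)+2$, which proves \eqref{Eq Obstruct}. It remains to compare the scores, and we may assume that $e-i+1=\lambda(i)=:h$. Then $b=T_{h+1}$ and $b^*=c_{j+h}$. The factor $aMc_{i+h}$ of $c$ is not a witness, so $c_{i+h}<\min(b,b^*)$. Therefore
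$$\rho(j)\geq T_1+\dots+T_h+\min(b,b^*)>\rho(i).\qedhere$$
\end{proof}

For a finite code $J$, put
$$K(J)=232\,434\;J\;434\,232,\qquad \Omega(J)=\tilde P\,34\;K(J)\;43\,P.$$

\begin{lemma}\label{Lemma Embedding}
Every finite factor $F$ of a good bi-infinite code $c$ is a factor of a good code $\Omega(J)$, where $J$ begins and ends with $4$.
\end{lemma}
\begin{proof}
We first treat two special cases. In each we show that either $c$ already ends with $T$, or $\cdots c_{i-2}c_{i-1}T$ is good for some $i$ to the right of an occurrence of $F$. So assume that $c$ does not end with $T$.

\emph{Case 1: $c$ is uniformly recurrent}, that is, each of its factors occurs with bounded gaps. By (T4) the function $\lambda$ is bounded. Hence $\rho$ attains its maximum, and it does so at some $i$ to the right of an occurrence of $F$. Nothing obstructs $i$, so Lemma \ref{Lemma Obstruct} applies.

\emph{Case 2: $F$ has a leftmost occurrence in $c$}, say starting at position $0$. If $j$ obstructs some $i\geq|F|$, then $j+\lambda(j)+2>0$, since otherwise \eqref{Eq Obstruct} gives an earlier occurrence of $F$. By (T4), at most one $j\leq-7$ satisfies this inequality. So all such obstructing positions are at least some constant $j_0$. If $\rho$ is unbounded on $[j_0,\infty)$, take a large $i$ whose score exceeds all scores in $[j_0,i)$, and apply Lemma \ref{Lemma Obstruct}.

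Otherwise let $\rho^*=\limsup_{j\to+\infty}\rho(j)$. The set $I=\{i\geq|F|:\rho(i)=\rho^*\}$ is infinite, and the set $S=\{j\geq j_0:\rho(j)>\rho^*\}$ is finite. If no $i\in I$ works, then by Lemma \ref{Lemma Obstruct} every large $i\in I$ is obstructed by an element of $S$. Put
$$k_0=\max_{j\in S}\,(j+\lambda(j)+2),\qquad V_i=c_{k_0}\cdots c_{i-1}.$$
If $j\in S$ obstructs $i>k_0$, then $V_i$ is a suffix of $\cdots c_{j-2}c_{j-1}$. So if the same $j$ obstructs $i$ and $i'>i$, then $V_i$ is both a prefix and a suffix of $V_{i'}$.

Some $j\in S$ obstructs infinitely many positions. Hence every prefix of $c_{k_0}c_{k_0+1}\cdots$ recurs arbitrarily far to the right. Apply this to a prefix containing $|S|+1$ positions of $I$, together with the digits that determine their scores. We obtain a constant $d$ and, arbitrarily far to the right, $|S|+1$ elements of $I$ within distance $d$ of each other. Two of them, $i<i'$, are obstructed by the same $j$, so $V_{i'}$ has period $i'-i\leq d$. Thus $c_{k_0}c_{k_0+1}\cdots$ is periodic. Its word is then periodic too, a contradiction. This settles Case 2.

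Now let $c$ be arbitrary, and consider its finite factors $F'$ that contain $F$. Suppose that for one of them there are occurrences preceded by arbitrarily long intervals in which no occurrence of $F'$ starts. Then $F'$ has a leftmost occurrence in some limit of shifts of $c$. This limit is good, and Case 2 applies to it.

Otherwise, every occurrence of each $F'$ is preceded by another within a distance bounded in terms of $F'$. Then each $F'$ has bounded gaps in a left tail of $c$. Every factor of $c$ lies in some such $F'$, so it occurs in every left tail. It follows that $c$ is uniformly recurrent, and Case 1 applies.

Either way we get a good bi-infinite code that contains $F$ and ends with $T$. Enlarge $F$ so that it contains all the digits $2$ of this tail, and reverse the code. There are no digits $2$ far to the left, so Case 2 applies, and it leaves the left tail intact. Reversing again, we get a good code that contains $F$, begins with $\tilde T$, and ends with $T$. It has the required form.
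\end{proof}

We now show how to join good codes. A \emph{core} is a finite code of length at least three that begins and ends with $2$.

\begin{lemma}\label{Lemma Gluing}
Let $K,K'$ be cores, let $A,B$ be codes without the digit $2$, and let $C$ be a padding with $|C|>4(|K|+|K'|)$. Then $AKCK'B$ is good, provided that:
\begin{itemize}
\item[(1)] $AKC$ and $CK'B$ are good;
\item[(2)] $K$ without its last two digits is not a prefix of $K'B$;
\item[(3)] $K'$ without its first two digits is not a suffix of $AK$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $k=|K|+|K'|$. The code is regular by (1), so suppose that it contains a witness $aMb$ of period $p$. By (1), $M$ contains $C$, and hence $p>2k$. By Lemma \ref{Lemma Padding} we have $M\neq C$, so $M$ contains a $2$.

Every position of $M$ has a partner in $M$ at distance $p$, apart from at most two adjacent central positions. If a $2$ is central, then its whole core lies in $M$, and one of the two end digits of that core is not central. So $M$ contains two digits $2$ at distance $p$. One lies in $K$ and the other in $K'$, whence $p>|C|$ and $|M|\geq2|C|$. Therefore $M$ contains more than $k$ digits of $A$ or of $B$. By symmetry we may assume the latter.

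Let $K$ end at position $u$, and let $K'$ occupy positions $v,\dots,v'$. Position $u+p$ is less than $v'+k$, so it lies in $M$ and carries a $2$. Hence $u+p\leq v'$. Then $v'-p$ lies in $M$, carries a $2$, and satisfies $u\leq v'-p<v$. So $v'-p=u$.

Position $v+p$ is beyond $v'$ and cannot carry a $2$, so it is not in $M$. As $|M|\geq2p-2$, the factor $M$ starts no later than at $v+2-p$. So the digits at positions $v+2,\dots,v'$ equal those at $v+2-p,\dots,u$. This contradicts (3).
\end{proof}

\begin{lemma}\label{Lemma Wrap}
Suppose that $\Omega(J)$ is good, and let $K=K(J)$. Let $D$ be a finite suffix of $\tilde P34$ beginning with $443$, and let $D'$ be a finite prefix of $43P$ ending with $344$, such that
\begin{equation}\label{Eq D}
|D|>4(|K|+4),\qquad |D'|>4(|D|+|K|+8).
\end{equation}
Put $G=2442\,DKD'\,2442$. Then $AGB$ is good for all paddings $A$ ending with $344$ and $B$ beginning with $443$.
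\end{lemma}
\begin{proof}
The codes $A\,2442\,D$ and $D'\,2442\,B$ are good by Lemma \ref{Lemma T}, and $DKD'$ is a factor of $\Omega(J)$. Apply Lemma \ref{Lemma Gluing} to the cores $2442$ and $K$, and then to the cores $2442\,DK$ and $2442$. Conditions (2) and (3) hold because $K$ begins and ends with $232$, while $B$ contains no $2$.
\end{proof}

The next lemma will control the length.

\begin{lemma}\label{Lemma Length}
For every sufficiently large $L$ there is a code $H=E_{z_1}3\cdots3E_{z_k}$ such that $43H$ is a padding and $\|3H\|=L$.
\end{lemma}
\begin{proof}
We have $\|3E_1\|=29$ and $\|3E_2\|=36$. Write $L=29k_1+36k_2$ with $|k_1-k_2|\leq65$, and put $k=k_1+k_2$. It suffices to find $k$ consecutive signs of a bi-infinite square-free word, exactly $k_1$ of which equal $+1$.

The code $\tilde P\,2442\,P$ is good by Lemma \ref{Lemma T}. Its left tail is a concatenation of codes $3E_y$ of positive weight, and its right tail is a concatenation of codes $E_y3$ of negative weight. All these pieces, and $2442$, have even length. So, after negating all signs if necessary, the sum of $k$ consecutive signs is at least $k/36-O(1)$ far to the left and at most $-k/36+O(1)$ far to the right. Shifting the window by one changes its sum by $0$ or $\pm2$. For large $k$ the sum therefore takes the value $k_1-k_2$.
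\end{proof}

We turn to insertions. A \emph{move} on a code adds $2$ to one digit, the \emph{source}, and subtracts $1$ from an adjacent digit, the \emph{target}.

\begin{lemma}\label{Lemma Insertion}
Let $W$ be a square-free word whose code begins with $\tilde Q$ and ends with $Q$. Suppose that a square-free word $W'$ is obtained by inserting one or two letters between the first and the last letter of $W$. Then the code of $W'$ arises from the code of $W$ by one or two moves.
\end{lemma}
\begin{proof}
Inserting a letter different from both its neighbors replaces a sign $\varepsilon$ by the pair $-\varepsilon,-\varepsilon$. Call this a \emph{flip}. The word $W'$ arises by one or two successive flips. This is clear unless a factor $uv$ becomes $uxyv$. In that case $x\neq v$ or $y\neq u$, and accordingly we insert $x$ or $y$ first.

Suppose that the last sign of $W$ is flipped. We may do this flip first, and it turns the final digits $41$ into $6$. A second flip must break this run, and regularity leaves only the outcomes $223$, $322$, and $421$. The first is excluded by Lemma \ref{Lemma Forbidden}, and the other two by Lemma \ref{Lemma Q}. So neither the last sign nor, by symmetry, the first one is flipped.

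Each flip is now of one of three kinds, according as the flipped sign equals one, both, or none of its neighbors. It is a move, or a \emph{split} $r\mapsto i,2,j$ with $i+j=r-1$, or a \emph{merge} $i,1,j\mapsto i+j+2$.

Just before the last flip, inner digits are at most $6$ and end digits are at most $3$. So the last flip is not a split, which would leave an inner $1$ or an inner $22$. Nor is it a merge, which would require three consecutive digits $1$: the code of $W$ has no inner $1$, and after one flip every inner $1$ is adjacent to the run containing the two new signs. Hence the last flip is a move.

If there are two flips, the first is not a merge, as there is no inner $1$. If it is a split, it produces inner digits $121$, $122$, or $221$. The following move must raise every one of these digits $1$, so there is only one and it is the source. But then either the middle $2$ becomes $1$, or $22$ survives. Thus the first flip is a move as well.
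\end{proof}

\begin{lemma}\label{Lemma Moves}
Suppose that one or two moves turn a good code $c$ into a good code. Then the following statements hold for digits of $c$, where the factors mentioned are assumed to avoid the first three and last three digits.
\begin{itemize}
\item[(a)] No digit is a source twice. A $4$ is never a source, and neither is a $3$ between two $4$'s.
\item[(b)] No $2$ in a factor $3442443$ or $3442442443$ is a source.
\item[(c)] No digit of a factor $434232434$ is a source.
\item[(d)] Let $4J4$ be a factor, where $J$ begins with $4$ or $34$ and ends with $4$ or $43$. Then a move with its source in $J$ has its target in $J$, and the modified $J$ again begins with $4$ or $34$ and ends with $4$ or $43$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) All resulting digits are at most $4$. So no digit is a source twice, a $4$ is not a source, and a $3$ is a source only if it is the target of the other move.

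(b) Suppose that such a $2$, at position $0$, is a source, and by symmetry let its target be at position $1$. Positions $-2,-1,0$ then carry $444$, unless one of them is the target of the other move. By the proof of (a), the source of that move must be a $2$ at position $-3$. Then positions $-5,-4,-3$ carry $444$ after both moves.

(c) Only the central digits $232$ can be sources, and the central $3$ only if one of the $2$'s is. If the left $2$ has its target on the left, we get $433$ or $333$. The same holds symmetrically on the right. So we may assume that the left $2$ is a source whose target is the central $3$. If neither of the other two digits is a source, we get $22$. If the right $2$ is a source or a target, we get an inner $1$. The only remaining possibility turns $232$ into $342$, which creates $4342434$. All these outcomes are bad, by regularity and Lemma \ref{Lemma Forbidden}.

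(d) By (a), the end digits of $J$ are not sources, which gives the first claim. If $J$ ends with $43$, its last digit is unchanged, and lowering the $4$ would create $334$. If $J$ ends with $4$ and this digit is lowered, then it becomes $3$. Its left neighbor, being a source, becomes $3$ or $4$, and it must be $4$ since $334$ is excluded. The other end is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem Main}]
Take a bi-infinite square-free word containing $U$, and a finite factor $F$ of its code that covers $U$. Any word whose code contains $F$ contains $U$ after a permutation of the alphabet. By Lemma \ref{Lemma Embedding}, $F$ is a factor of a good code $\Omega(J^*)$, where $J^*$ begins and ends with $4$.

\emph{The construction.} Call a code $J$ over $\{2,3,4\}$ \emph{admissible} if $|J|=|J^*|$, and $J$ begins with $4$ or $34$ and ends with $4$ or $43$. Let $J_1,\dots,J_{N-1}$ be all admissible codes $J$ such that $\Omega(J)$ is good and $\|J\|>\|J^*\|$. List them in order of non-increasing $\|J\|$, and put $J_N=J^*$.

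Choose $D$ and $D'$ as in Lemma \ref{Lemma Wrap}; condition \eqref{Eq D} is the same for all admissible codes. Take them so long that $DK(J^*)D'$ contains $F$, and that $DK(J)D'$ is bad for each of the finitely many admissible $J$ with $\Omega(J)$ bad. For $1\leq m\leq N$ put
$$G_m=2442\;D\,K(J_m)\,D'\;2442.$$
Let $Z_0$ be empty, and for $1\leq m<N$ define
$$Z_m=Z_{m-1}\,C_m\,G_m\,Z_{m-1}.$$
Here $C_m$ is a prefix of $P$ ending with $344$, chosen by (P) so that $|C_m|>8|G_mZ_{m-1}|$ and $G_mZ_{m-1}C_m$ is closed. Finally, let $C_N$ be a prefix of $P$ ending with a complete block, with $|C_N|>4(|G_NZ_{N-1}|+35)$. Each $C_m$ is a prefix of all the later ones. For $H$ as in Lemma \ref{Lemma Length}, let $W$ be a word with code
$$c=\tilde Q\;\;43H\;\;G_NZ_{N-1}\;\;C_N34\;\;Q.$$
This code contains $F$. The length of $W$ is $\|3H\|$ plus a constant, so it takes every sufficiently large value. We show that $W$ is doubly extremal whenever $H$ is long enough.

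\emph{The word $W$ is square-free.} We claim that $AG_rZ_mB$ is good whenever $0\leq m<r\leq N$, for all paddings $A$ ending with $344$ and $B$ beginning with $443$. For $m=0$ this is Lemma \ref{Lemma Wrap}. For $m>0$ apply Lemma \ref{Lemma Gluing} to the cores $G_rZ_{m-1}$ and $G_mZ_{m-1}$, joined by $C_m$. Condition (1) holds by induction. Conditions (2) and (3) hold because the two cores have equal length and $J_r\neq J_m$.

Now write $Q=Q'E_11$, where $Q'$ is a core of length $35$. Apply Lemma \ref{Lemma Gluing} to the cores $G_NZ_{N-1}$ and $Q'$, joined by $C_N34$, with $A=43H$ and $B=E_11$. Condition (1) holds by the claim and Lemma \ref{Lemma Q}. The first core begins and ends with $2442$, while the second begins with $23$ and ends with $3442$. This gives (2) and (3).

Apply the lemma once more, to the cores $\tilde Q'$ and $G_NZ_{N-1}C_N34Q'$ joined by $43H$, with $A=1E_1$ and $B=E_11$. Condition (1) holds by Lemma \ref{Lemma Q}, reversed, and by the previous step. The first core begins with $2443$ and ends with $32$, while the second begins with $2442$ and ends with $42$. So $c$ is good.

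\emph{Every insertion creates a square.} Appending a letter to $W$ either repeats its last letter, or turns the final digits $41$ into $411$ or $42$. Each outcome contains a square, by regularity and Lemma \ref{Lemma Q}. The same holds at the beginning of $W$. So suppose that a square-free word is obtained by inserting one or two letters. Not all of them lie outside $W$, and we may delete any that do. By Lemma \ref{Lemma Insertion}, one or two moves then turn $c$ into a good code $c'$.

Consider the digits of $c$ outside the copies of $J_1,\dots,J_N$ placed in the construction. Each such $2$ lies in a factor covered by part (b) or (c) of Lemma \ref{Lemma Moves}. Each such $3$ stands between two $4$'s or is covered by part (c). So every source lies in a copy of some $J_r$, or is an end digit of $c$. In the former case the target lies in the same copy, by part (d). If the last digit of $c$ were a source, then $41$ would become $33$ with the rest of $Q$ unchanged, contrary to Lemma \ref{Lemma Q}. The first digit is symmetric. Thus all changes take place within copies of the codes $J_r$.

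Take the rightmost changed copy, and say that it turns from $J_r$ into $J$. By part (d), $J$ is admissible. Since $DK(J)D'$ is a factor of $c'$, the code $\Omega(J)$ is good. Each move raises the digit sum by one, so $\|J\|>\|J_r\|$. Hence $J=J_m$ for some $m<r$. In other words, a copy of $G_r$ has become $G_m$, and nothing to its right has changed.

By the recursion, each copy of $G_r$ in the construction is followed by $Z_{r-1}C_h$ for some $h\geq r$. This code begins with $Z_mC_m$, because $Z_mC_{m+1}$ is a prefix of $Z_{r-1}$ when $m<r-1$, and $C_m$ is a prefix of both $C_{m+1}$ and $C_h$. Therefore $c'$ contains
$$G_mZ_mC_m=(G_mZ_{m-1}C_m)(G_mZ_{m-1}C_m).$$
This is the square of a closed code, so $c'$ is bad by (S). The contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem Transition}]
By Lemmas \ref{Lemma Embedding} and \ref{Lemma Wrap} there are cores $G$ and $G'$, of the form given in Lemma \ref{Lemma Wrap}, whose words contain $U$ and $V$, respectively, up to permutations of the alphabet. Choose their paddings $D$ to have different lengths, and likewise their paddings $D'$. Then the third $2$, counted from either end, has different positions in $G$ and $G'$. This gives conditions (2) and (3) of Lemma \ref{Lemma Gluing}. So $\tilde P\,GCG'P$ is good for every sufficiently long prefix $C$ of $P$ ending with $344$.

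Take a word with this code in which the part coded by $G$ contains $U$. The part coded by $G'$ is determined by its first letter and first sign, that is, by $\wt(GC)$ modulo $3$ and by the parity of $|GC|$. By (P), all six possibilities occur for suitable $C$. For one of them this part contains $V$.
\end{proof}

\section{Discussion}

Theorem \ref{Theorem Main} identifies the words that occur arbitrarily deep inside extremal ternary words, and shows that the answer is the same for two insertions as for one. We have not determined whether two is the largest possible number of insertions. Our argument does stop there. Inserting three letters can replace a digit $4$ by $232$, and inside a padding this creates no short factor.

\begin{question}
Is there a ternary square-free word in which every insertion of one, two, or three letters creates a square?
\end{question}

We have also made no attempt to keep the words short. The Zimin construction is wasteful, and Lemma \ref{Lemma Embedding} uses compactness. It would be interesting to have an exact list of lengths, like the one in \cite{MR}.

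\begin{question}
For which $n$ is there a doubly extremal ternary word of length $n$? How long must an extremal word be to contain a given extendable word of length $k$?
\end{question}

Finally, we do not settle the conjecture of \cite{GKN} that no extremal word exists over four letters, which after \cite{HR} is the only open alphabet size. Our construction rests on paddings, where short squares block all insertions, and we know of no counterpart of them over four letters.

\end{document}
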